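\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\X{\tilde{X}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\vol{\mathrm{vol}}
\def\tr{\mathrm{tr}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title{Minimal Volume Entropy on Right-Angled Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit lower bound for the normalized volume entropy of every piecewise Riemannian metric on a compact quotient of a right-angled building whose apartments are pseudomanifolds. In dimension one it is Lim's formula for graphs. In every dimension, and in particular for right-angled hyperbolic buildings, it gives the minimal volume entropy up to an error which tends to zero as the thickness grows. The proof also shows that CAT(0) cube complexes are minimal fillings.
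\\

Nous minorons explicitement l'entropie volumique de toute m\'etrique riemannienne par morceaux sur un quotient compact d'un immeuble \`a angles droits dont les appartements sont des pseudo-vari\'et\'es. La borne est asymptotiquement optimale en grande \'epaisseur.
\end{abstract}

\paragraph{1. Introduction}
Let $X$ be a compact polyhedron of dimension $n$ with a piecewise Riemannian metric $g$. Its volume entropy $h_\vol(g)$ is the exponential growth rate of the volume of balls in the universal cover, and the minimal volume entropy of $X$ is
$$h_{\min}(X)=\inf_g\; h_\vol(g)\,\vol(X,g)^{1/n}.$$
On a negatively curved locally symmetric manifold the infimum is attained by the locally symmetric metric. This is due to A.~Katok \cite{Kat} for surfaces, and to G.~Besson, G.~Courtois and S.~Gallot \cite{BCG} in general. S.~Lim \cite{Lim} solved the problem for quotients of one-dimensional buildings: a finite graph with valencies $k_x+1\geq3$ has $h_{\min}=\frac12\sum_x(k_x+1)\log k_x$. Regular graphs were treated independently by I.~Kapovich and T.~Nagnibeda \cite{KN}.

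For buildings of higher dimension, the entropy of the standard metric was studied by E.~Leuzinger \cite{Leu} and by F.~Ledrappier and S.~Lim \cite{LL}. The latter authors found that hyperbolic buildings behave like manifolds of variable curvature, so that there is no evident candidate for a best metric. Criteria for the positivity of $h_{\min}$ on polyhedra are given in \cite{BS,BC}, with constants which are not sharp.

\vspace{0.1 in}
We extend Lim's formula to right-angled buildings of any dimension. Let $(W,S)$ be a right-angled Coxeter system with $S$ finite. A subset of $S$ is \emph{spherical} if its elements commute. Let $\mathcal S_n$ be the set of spherical subsets with $n$ elements. We assume that the apartments are $n$-dimensional pseudomanifolds:
\begin{quote}
(P) every spherical subset lies in a member of $\mathcal S_n$, and those with $n-1$ elements lie in exactly two.
\end{quote}
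This holds for the reflection group of any compact right-angled hyperbolic polytope, and for some Gromov hyperbolic groups in every dimension \cite{JS}.

Let $\Delta$ be a locally finite building of type $(W,S)$, in which the $s$-panel of a chamber $c$ has $q_s(c)+1\geq3$ chambers. Let $X$ be its quotient by a uniform lattice $\Gamma$. Put
$$N=\sum_{c\in\Gamma\backslash\Delta}\frac1{|\Gamma_c|},\qquad
V=\sum_{c\in\Gamma\backslash\Delta}\frac1{|\Gamma_c|}\sum_{J\in\mathcal S_n}\ \prod_{s\in J}\frac{\log q_s(c)}2 .$$
Let $q_{\min}$ be the least of the $q_s(c)$, and let $h_W=\lim\frac1r\log\#\{w\in W:|w|\leq r\}$.

\medskip
\noindent\textbf{Theorem.} {\it The minimal volume entropy of $X$ satisfies
$$\sqrt n\;V^{1/n}\ \leq\ h_{\min}(X)\ \leq\ \Big(1+\frac{h_W}{\log q_{\min}}\Big)\sqrt n\;V^{1/n}.$$
If all the $q_s(c)$ are equal to $q$, and $p=|\mathcal S_n|$, then
$$h_{\min}(X)=\frac{\sqrt n}2\,(pN)^{1/n}\,(\log q+\varepsilon),\qquad 0\leq\varepsilon\leq C(\log q)^{-1/12},$$
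where $C$ depends only on $(W,S)$.}
\medskip

The competing metrics are subject to no curvature or conformal condition, and may differ from one chamber to the next. For $n=1$ we have $h_W=0$, and $V$ is Lim's value. For Bourdon's buildings \cite{Bou}, whose chambers are right-angled $p$-gons, we get $h_{\min}=\sqrt{pN/2}\,(\log q+o(1))$. For dodecahedral buildings we get $h_{\min}=\frac{\sqrt3}{2}(20N)^{1/3}(\log q+o(1))$. The asymptotically optimal metric which we exhibit is piecewise Euclidean. When $h_W>0$, we do not determine the exact value of $h_{\min}$ for a fixed thickness, nor whether it is attained.

The main step is a volume contracting map onto an arbitrary CAT(0) cube complex (Theorem~\ref{map}). It has a second consequence: \emph{every finite union of top-dimensional cubes of a CAT(0) cube complex is a minimal filling} in the sense of M.~Gromov \cite{Gro} (Theorem~\ref{filling}). Filling minimality is known for Euclidean domains \cite{Gro}, for simple discs \cite{Iva}, and for almost flat and almost hyperbolic domains \cite{BI2,BI3}. Using distance functions as coordinates, and bounding a Jacobian by a trace, are ideas of D.~Burago and S.~Ivanov \cite{BI1,BI2}. For the standard cubulation of $\R^n$, Theorem~\ref{map} is essentially theirs. Their averaging over directions is not available in a singular space, and we replace it by a submodular function.

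\paragraph{2. Volume entropy and apartments}
We refer to \cite{AB,Dav} for buildings. We regard $\Delta$ as a set of chambers with a Weyl distance $\delta:\Delta\times\Delta\to W$. Let $K\subset[0,1]^S$ be the union of the faces $[0,1]^J$ with $J$ spherical, and call the origin its center. The geometric realization $\X$ of $\Delta$ is obtained from $\Delta\times K$ by gluing $s$-adjacent chambers along $\{x_s=1\}$. It is a CAT(0) cube complex in which the apartments are convex. For a hyperbolic building, $K$ is a subdivision of the usual polytope.

The group $\Gamma$ acts on $\Delta$ preserving $\delta$, with finite stabilizers and finitely many orbits. A \emph{piecewise Riemannian metric} $g$ on $X=\Gamma\backslash\X$ is a $\Gamma$-invariant compatible family of continuous Riemannian metrics on the simplices of a $\Gamma$-invariant bi-Lipschitz triangulation of $\X$. We put $\vol(X,g)=\sum_{c\in\Gamma\backslash\Delta}\vol_g(c)/|\Gamma_c|$. If $d_g(c,c')$ is the distance in $\X$ between the centers of two chambers, then $h_\vol(g)$ is the critical exponent of the series $\sum_{c'}e^{-\alpha d_g(c,c')}$.

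By a \emph{weighted cube complex} we mean a locally finite CAT(0) cube complex $\Sigma$ of dimension $n$, with a length $\ell(H)>0$ for each hyperplane $H$, taking finitely many values. Every cube is then a Euclidean box. The $\ell^1$, $\ell^2$ and $\ell^\infty$ norms on the boxes define length metrics
$$d_\infty\leq d_2\leq d_1\leq\sqrt n\,d_2\leq n\,d_\infty .$$
On the vertex set $V\Sigma$, the distance $d_1$ is the sum of the lengths of the separating hyperplanes. Volumes in $\Sigma$ refer to $d_2$.

Now let $\Sigma$ be the Davis complex of $W$. Its vertices are the elements of $W$, its cubes correspond to the cosets of the subgroups generated by spherical subsets, and its hyperplanes are the walls. It is tiled by copies $K_w$ of $K$ centered at the vertices. By (P), it is a union of $n$-cubes, and each $(n-1)$-cube lies in exactly two of them.

Let $\A$ be the space of maps $a:W\to\Delta$ with $\delta(a(u),a(w))=u^{-1}w$, and let $\A_c=\{a:a(1)=c\}$. The group $\Gamma$ acts on $\A$ on the left, and $W$ acts on the right by $(a\cdot w)(u)=a(wu)$. Each $a\in\A$ embeds $\Sigma$ in $\X$ as an apartment. It also gives weights
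$$\ell^a(H)=\log q_s(a(w)),\qquad H\text{ the wall between $w$ and $ws$}.$$
They are well defined because a residue of type $\{s,t\}$ with $st=ts$ is a product of two panels. We write $d_1^a$ for the corresponding $\ell^1$ metric.

The next lemma turns the count of chambers into a weighted count in a random apartment. For the standard metric of a regular building, such a weighted count is the starting point of \cite{LL}.

\begin{lem}\label{measure}
There is a measure $m$ on $\A$, invariant under $\Gamma$ and $W$, such that for every chamber $c$ and every $f:\Delta\to[0,\infty)$ we have $m(\A_c)=1$ and
$$\sum_{c'\in\Delta}f(c')=\int_{\A_c}\ \sum_{w\in W}e^{d_1^a(1,w)}f(a(w))\,dm(a).\qquad(*)$$
\end{lem}

\noindent{\it Proof.} Recall from \cite{AB} that the convex subsets of $W$ are the intersections of half-spaces, and that every isometry (map preserving the Weyl distance) from a subset of $W$ to $\Delta$ extends to $W$. If $B\subset W$ is finite, nonempty and convex, and $b:B\to\Delta$ is an isometry, we set
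$$m\{a:a|_B=b\}=\exp\Big(-\sum_H\ell^a(H)\Big).$$
The sum is over the walls which separate two points of $B$, and it depends only on $b$.

Let us check consistency. Any larger finite convex set is reached by steps which replace $B$ by the convex hull $B'$ of $B\cup\{ws\}$, where $w\in B$ and $ws\notin B$. Such a step adds one wall $H$ to the sum, and $B$ lies on the same side of $H$ as $w$. Hence $|u^{-1}ws|>|u^{-1}w|$ for $u\in B$. So sending $ws$ to any of the $q_s(b(w))$ chambers $s$-adjacent to $b(w)$ gives an isometry on $B\cup\{ws\}$. It extends to $B'$, and does so uniquely because a minimal gallery is determined by its ends and its type. Thus $b$ has exactly $e^{\ell^a(H)}$ extensions to $B'$, as required.

The resulting measure is invariant by construction. Taking for $B$ the convex hull of $\{1,w\}$, we see that if $\delta(c,c')=w$, the set $\{a\in\A_c:a(w)=c'\}$ has measure $e^{-d_1^a(1,w)}$. This gives $(*)$. \qed

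\paragraph{3. A volume contracting map}
In this section $\Sigma$ is any weighted cube complex. A \emph{chain} between two vertices is a family of pairwise disjoint hyperplanes separating them. Its length is the sum of the lengths of its members.

\begin{lem}\label{chain}
Between two vertices $o$ and $v$ there is a chain of length at least $d_\infty(o,v)$.
\end{lem}

\noindent{\it Proof.} Order the separating hyperplanes by $H<H'$ if $H$ separates $o$ from $H'$. Incomparable hyperplanes cross. Let $t_H$ be the greatest length of a chain whose members are all smaller than $H$. Starting from $o$, cross each $H$ at unit speed during the time interval $[t_H,t_H+\ell(H)]$. At each moment, the hyperplanes being crossed are minimal among those not yet fully crossed, so they span a cube at the vertex already reached. This defines a path from $o$ to $v$ of $\ell^\infty$ speed at most one, whose duration is the length of a chain. \qed

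\vspace{0.1 in}
Let $\F$ be the set of functions $\varphi:V\Sigma\to[-\infty,\infty)$, not identically $-\infty$, such that $\varphi+d_1(o,\cdot)$ is bounded above for one (hence every) vertex $o$. The support of $\varphi$ is the set where it is finite. We write $\varphi|_B$ for the function equal to $\varphi$ on $B$ and to $-\infty$ elsewhere, and $e_v$ for the function equal to $0$ at $v$ and to $-\infty$ elsewhere. The symbols $\vee$ and $\wedge$ denote maximum and minimum.

\begin{prop}\label{tau}
There is a function $\tau:\F\to\R$, natural under isomorphisms of weighted cube complexes, with the following properties.
\begin{enumerate}
\item[(a)] It is nondecreasing, $\tau(\varphi+t)=\tau(\varphi)+t$ for $t\in\R$, and $\tau(\varphi)$ is the supremum of $\tau(\varphi|_B)$ over the finite sets $B$ meeting the support of $\varphi$.
\item[(b)] $\tau(\varphi\vee\chi)+\tau(\psi)\leq\tau(\varphi\vee\psi)+\tau(\psi\vee\chi)$.
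\item[(c)] $\varphi(o)\leq\tau(\varphi)\leq\sup_v\big(\varphi(v)+d_1(o,v)\big)$ for every vertex $o$.
\item[(d)] $2\tau(e_o\vee e_v)\geq d_\infty(o,v)$ for all vertices $o,v$.
\end{enumerate}
\end{prop}

\noindent{\it Proof.} Suppose first that $\varphi$ has finite support $B$. Choose a vertex $o$, and a finite set $\mathcal H=\{H_1,\dots,H_r\}$ of co-oriented hyperplanes containing all those which separate two points of $B\cup\{o\}$. Call a family $(\gamma_H)_{H\in\mathcal H}$ of rational symmetric $\nu\times\nu$ matrices \emph{admissible} if
\begin{itemize}
\item $\gamma_H^2=I$;
\item for $H\neq H'$, the matrices $\gamma_H$ and $\gamma_{H'}$ commute when $H$ and $H'$ cross, and anticommute otherwise;
\item every nonempty product of distinct $\gamma_H$ has trace zero.
\end{itemize}
Such a family exists. Let $\xi_i$ and $\zeta_i$ act on the $i$-th factor of $(\R^2)^{\otimes r}$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and take
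\begin{equation}\label{pauli}
\gamma_{H_i}=\xi_i\prod_{j<i,\ H_j\cap H_i=\emptyset}\zeta_j .
\end{equation}

Let $P_H=(I+\gamma_H)/2$, and let $z_H$ be indeterminates. To an edge crossing $H\in\mathcal H$ in the positive direction attach the matrix $z_HP_H+z_H^{-1}(I-P_H)$, which has determinant one. To the reversed edge attach the inverse, and to all other edges the identity. The product around every square is the identity. Since $\Sigma$ is simply connected, the product $M_{uv}$ along an edge path from $u$ to $v$ does not depend on the path.

Give the monomial $\prod z_H^{k_H}$ the degree $\sum k_H\ell(H)$. The degree of a Laurent polynomial is the greatest degree of its monomials, and $\deg0=-\infty$. We define
\begin{equation}\label{deftau}
\tau(\varphi)=\frac1\nu\max\Big\{\deg\det(c_1,\dots,c_\nu)+\sum_{j=1}^\nu\varphi(v_j)\Big\},
\end{equation}
where each $v_j$ ranges over $B$, and $c_j$ over the columns of $M_{ov_j}$.

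There is a second formula for $\tau$. Substitute $z_H=b_He^{t\ell(H)}$, where the $b_H>0$ are algebraically independent. Then $\frac1t\log|f|\to\deg f$ as $t\to\infty$, for every rational Laurent polynomial $f$. The Cauchy--Binet formula gives
\begin{equation}\label{limtau}
\tau(\varphi)=\lim_{t\to\infty}\frac1{2\nu t}\log\det\Theta_t,\qquad
\Theta_t=\sum_{v\in B}e^{2t\varphi(v)}M_{ov}M_{ov}^{\top}.
\end{equation}

The matrix $\Theta_t$ is a polynomial in the $\gamma_H$. Therefore the admissibility conditions determine the normalized traces of all its powers, and so they determine $\frac1\nu\log\det\Theta_t$. Thus $\tau(\varphi)$ does not depend on the admissible family. It does not depend on $\mathcal H$ or on the co-orientations, because admissibility is preserved by restriction and by changes of sign. It does not depend on $o$, because $M_{o'v}=M_{o'o}M_{ov}$ and $\det M_{o'o}=1$. This proves naturality.

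Formula (\ref{deftau}) gives (a) for finite supports. It also gives (c), since $M_{oo}=I$ and the entries of $M_{ov}$ have degree at most $d_1(o,v)$.

If the matrices $E_v$ are positive definite and $\Theta=\sum e^{u_v}E_v$, then for $v\neq w$,
$$\frac{\partial^2\log\det\Theta}{\partial u_v\,\partial u_w}=-e^{u_v+u_w}\,\tr(\Theta^{-1}E_v\Theta^{-1}E_w)\leq0 .$$
Integrating, and letting some $u_v$ tend to $-\infty$ if necessary, we deduce from (\ref{limtau}) that
$$\tau(\varphi_1\vee\varphi_2)+\tau(\varphi_1\wedge\varphi_2)\leq\tau(\varphi_1)+\tau(\varphi_2)$$
whenever $\varphi_1\wedge\varphi_2\in\F$. Taking $\varphi_1=\varphi\vee\psi$ and $\varphi_2=\psi\vee\chi$, and using monotonicity, we get (b).

We turn to (d), with $o\neq v$. Let $\mathcal H$ consist of the hyperplanes separating $o$ from $v$, co-oriented towards $v$, and use the family (\ref{pauli}). Let $\mathcal C$ be a chain given by Lemma~\ref{chain}, and let $P_1,\dots,P_k$ be the projections of its members, in order. They have rank $\nu/2$. Anticommutation gives $P_{i+1}P_iP_{i+1}=\frac12P_{i+1}$, so $P_i$ is injective on the image of $P_{i+1}$. Hence $P_1\cdots P_k$ has rank $\nu/2$.

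Consider the exterior power $\Lambda^{\nu/2}M_{ov}$ as a Laurent polynomial with matrix coefficients. If we put $z_H=1$ for $H\notin\mathcal C$, the coefficient of $\prod_{H\in\mathcal C}z_H^{\nu/2}$ is $\Lambda^{\nu/2}(P_1\cdots P_k)\neq0$. So some monomial
$$\prod_{H\in\mathcal C}z_H^{\nu/2}\prod_{H\notin\mathcal C}z_H^{k_H}$$
occurs in $\Lambda^{\nu/2}M_{ov}$. Conjugation by $\zeta_i$ changes the sign of $\gamma_{H_i}$ and fixes the other $\gamma_H$, so its effect on $M_{ov}$ is to invert $z_{H_i}$. The set of monomials which occur is therefore stable under the inversion of each variable, and we may assume that all $k_H\geq0$. Thus some minor of $M_{ov}$ of size $\nu/2$ has degree at least $\frac\nu2d_\infty(o,v)$. Up to sign, this minor is the determinant of $\nu/2$ columns of $M_{ov}$ and $\nu/2$ columns of $M_{oo}$. This proves (d).

Finally, define $\tau$ on all of $\F$ by the supremum in (a). It is finite by (c), and all the properties pass to the limit. \qed

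\vspace{0.1 in}
\noindent{\it Remark.} Formula (\ref{deftau}) maximizes a weight over the bases of a valuated matroid \cite{DW}, and the submodularity of such maxima is classical. The role of the anticommuting matrices is to make (c) and (d) hold together.

\vspace{0.1 in}
We shall use two facts about injective metric spaces. First, $(\Sigma,d_\infty)$ is injective \cite{MT,Bow}. This means that if $f:\Sigma\to\R$ satisfies
\begin{equation}\label{hyper}
f(x)+f(x')\geq d_\infty(x,x')\quad\text{for all }x,x'\in\Sigma,
\end{equation}
then there is a point $\pi(f)\in\Sigma$ with $d_\infty(\pi(f),\cdot)\leq f$. (The case of unit cubes implies that of rational weights by subdivision and scaling. The general case follows by approximation, since $\Sigma$ is proper.)

Second, by a construction of A.~Dress \cite[Proposition 3.1]{Lan}, the point $\pi(f)$ can be chosen canonically, in such a way that $d_\infty(\pi(f),\pi(f'))\leq\sup|f-f'|$. Namely, $d_\infty(\pi(f),\cdot)$ is the limit of the iterates of $f\mapsto\frac12(f+f^*)$, where $f^*(x)=\sup_{x'}(d_\infty(x,x')-f(x'))$.

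\begin{theo}\label{map}
Let $(Y,d)$ be a metric space, let $A\subset V\Sigma$ be nonempty, and let $T\geq0$. Suppose that $j:A\to Y$ satisfies
$$d(j(u),j(v))\geq d_1(u,v)-T\quad\text{for all }u,v\in A.$$
Then there is a $2$-Lipschitz map $F:Y\to(\Sigma,d_\infty)$, natural under isomorphisms of these data, with the following properties.
\begin{enumerate}
\item[(i)] $d_\infty(F(j(v)),v)\leq T$ for every $v\in A$.
\item[(ii)] Let $U\subset Y$ be an $n$-manifold with a continuous Riemannian metric $g$ whose distance function is at least $d$. Then for every measurable $E\subset U$,
$$\vol(F(E))\leq n^{-n/2}\,\vol_g(E).$$
\end{enumerate}
\end{theo}

\noindent{\it Proof.} By (a) and (b), the formula
$$D(\varphi,\psi)=2\tau(\varphi\vee\psi)-\tau(\varphi)-\tau(\psi)$$
defines a pseudometric on $\F$. If $\varphi\leq\psi$, then $D(\varphi,\psi)=\tau(\psi)-\tau(\varphi)$. By (c) we have $\tau(e_v)=0$, and so $D(e_u,e_v)\geq d_\infty(u,v)$ by (d). It follows that the function
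$$f_\varphi(x)=\inf_{v\in V\Sigma}\big(D(\varphi,e_v)+d_\infty(v,x)\big)$$
satisfies (\ref{hyper}). The map $R(\varphi)=\pi(f_\varphi)$ is $1$-Lipschitz from $(\F,D)$ to $(\Sigma,d_\infty)$, and $R(e_v)=v$.

For $y\in Y$, let $\varphi_y(v)=-d(y,j(v))$ on $A$, and $\varphi_y=-\infty$ elsewhere. The hypothesis shows that $\varphi_y\in\F$. We set $F(y)=R(\varphi_y)$. By (a), $D(\varphi_y,\varphi_{y'})\leq2d(y,y')$, so $F$ is $2$-Lipschitz. For $v\in A$ we have $e_v\leq\varphi_{j(v)}\leq T-d_1(v,\cdot)$. Hence $D(e_v,\varphi_{j(v)})=\tau(\varphi_{j(v)})\leq T$ by (c), which proves (i).

To prove (ii), fix an $n$-cube $Q$. Each hyperplane $H$ gives a coordinate $\Sigma\to[0,\ell(H)]$, affine on the cubes which meet $H$ and constant on the others. It is $1$-Lipschitz for $d_\infty$. Let $x_Q:\Sigma\to\R^n$ be formed by the coordinates of the $n$ hyperplanes which meet $Q$.

For a finite nonempty $B\subset A$, identify $\R^B$ with the set of functions of support $B$, and let $G$ be the restriction of $x_Q\circ R$ to $\R^B$. Both $G$ and $\tau$ are Lipschitz on $\R^B$. When $\varphi\leq\psi$, each component of $G(\psi)-G(\varphi)$ has absolute value at most $\tau(\psi)-\tau(\varphi)$. Hence the Euclidean norm of $\partial_vG$ is at most $\sqrt n\,\partial_v\tau$ almost everywhere. By (a), $\sum_v\partial_v\tau=1$, and so
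$$\sum_{v\in B}|\partial_vG|\leq\sqrt n .$$

A mollification $G'$ of $G$ satisfies the same inequality everywhere. At almost every $y\in U$, the differential of $y\mapsto G'(\varphi_y|_B)$ is $\sum_v\partial_vG'\otimes\theta_v$, where the $\theta_v$ are covectors of $g$-norm at most one. Its trace norm (the sum of its singular values) is thus at most $\sqrt n$.

This bound is a closed convex condition on the differential. It is therefore preserved under pointwise limits of these uniformly Lipschitz maps, because the differentials converge weakly. Let $G'$ tend to $G$, and then let $B$ increase to $A$. Since $D(\varphi_y|_B,\varphi_y)\to0$ by (a), the differential of $x_Q\circ F$ has trace norm at most $\sqrt n$ almost everywhere on $U$. The inequality of arithmetic and geometric means gives
$$|\det d(x_Q\circ F)|\leq(\sqrt n/n)^n=n^{-n/2}.$$
The map $x_Q$ is isometric on $Q$. Apply the area formula to the part of $E$ which $F$ sends to the interior of $Q$, and sum over $Q$. \qed

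\paragraph{4. Minimal volume entropy}
We now prove the theorem of the introduction, starting with the lower bound. Again $\Sigma$ is the Davis complex.

\begin{theo}\label{lower}
Every piecewise Riemannian metric $g$ on $X$ satisfies
$$h_\vol(g)^n\,\vol(X,g)\geq n^{n/2}\,V.$$
\end{theo}

\noindent{\it Proof.} By scaling, it is enough to show that $h_\vol(g)<1$ implies $\vol(X,g)\geq n^{n/2}V$. Apply $(*)$ to the summable function $f(c')=e^{-d_g(c,c')}$. We find that
$$\kappa(a)=\sup_{w\in W}\Big(d_1^a(1,w)-d_g(a(1),a(w))\Big)$$
is finite for $m$-almost every $a$. This function need not be bounded, so we modify the metric where it is large.

Fix $T>0$ and $a\in\A$. Give $\Sigma$ the weights $\ell^a$, and pull $g$ back to $\Sigma$ by $a$. By cocompactness there are constants $\lambda\geq1$ and $D_0$, independent of $a$ and $T$, such that the $d_1^a$-length of a path is at most $\lambda$ times its $g$-length, and the chambers have $g$-diameter at most $D_0$.

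Call the closed chamber $K_w$ \emph{good} if $\kappa(a\cdot w)\leq T$, and \emph{bad} otherwise. Multiply $g$-lengths by $\lambda$ on the union of the bad chambers. Let $d'$ and $\vol'$ be the resulting length metric and volume on $\Sigma$. We claim that
$$d'(u,v)\geq d_1^a(u,v)-2T-2D_0\quad\text{for all }u,v\in W.$$
Indeed, a path from $u$ to $v$ which meets no good chamber has new length at least $d_1^a(u,v)$. A path which meets a good chamber $K_w$ has $g$-length at least
$$d_g(a(u),a(w))+d_g(a(w),a(v))-2D_0\geq d_1^a(u,w)+d_1^a(w,v)-2T-2D_0 .$$

Theorem~\ref{map}, with $Y=(\Sigma,d')$ and $A=W$, gives a map $F_a:\Sigma\to\Sigma$. It is Lipschitz and moves the vertices a bounded distance, so the geodesic homotopy from the identity to $F_a$ is proper. By (P), the sum of the $n$-cubes is a locally finite cycle modulo $2$. Its class is preserved by $F_a$, and has nonzero image in $H_n(\Sigma,\Sigma-\{x\};\Z/2)$ for every $x$ interior to an $n$-cube. Hence every such $x$ lies in the image of $F_a$. Put
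$$\mu(a,u,w)=\vol'\big(K_u\cap F_a^{-1}(\mathrm{int}\,K_w)\big).$$
The boundaries of chambers and of simplices have images of measure zero. So property (ii) gives
\begin{equation}\label{inout}
\sum_w\mu(a,1,w)\leq\vol'(K_1),\qquad
\sum_u\mu(a,u,1)\geq n^{n/2}\sum_{J\in\mathcal S_n}\prod_{s\in J}\frac{\log q_s(a(1))}2 .
\end{equation}

We compare these two sums by the mass transport principle \cite{BLPS}. The function $\mu$ is measurable, since $F_a$ is constructed by limits and by suprema and infima which may be taken over countable sets. By naturality, $\mu$ is $\Gamma$-invariant and $\mu(a,1,w)=\mu(a\cdot w,w^{-1},1)$. For a $\Gamma$-invariant function $\Psi\geq0$ on $\A$, let
$$\langle\Psi\rangle=\sum_{c\in\Gamma\backslash\Delta}\frac1{|\Gamma_c|}\int_{\A_c}\Psi\,dm .$$
This equals $\int\beta\Psi\,dm$ for any $\beta\geq0$ with $\sum_{\gamma\in\Gamma}\beta(\gamma a)=1$. The group $W$ preserves $m$ and permutes these functions $\beta$, so $\langle\cdot\rangle$ is $W$-invariant. Therefore the two sums of values of $\mu$ in (\ref{inout}) have the same integral, and
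$$n^{n/2}V\leq\langle\vol'(K_1)\rangle\leq\vol(X,g)+\lambda^n\max_c\vol_g(c)\,\langle\mathbf 1_{\{\kappa>T\}}\rangle .$$
The last term tends to zero as $T\to\infty$. \qed

\vspace{0.1 in}
Let $g_0$ be the metric for which the cube $[0,1]^J$ of a chamber $c$ is a Euclidean box with sides $\frac12\log q_s(c)$, $s\in J$. Then $\vol(X,g_0)=V$. On a graph, $g_0$ is proportional to Lim's minimizing metric.

\begin{prop}\label{upper}
We have $h_\vol(g_0)\leq\sqrt n\,(1+h_W/\log q_{\min})$.
\end{prop}

\noindent{\it Proof.} The space $(\X,g_0)$ is a weighted cube complex, and the apartments are convex subcomplexes. Hence $\sqrt n\,d_{g_0}(a(1),a(w))\geq d_1^a(1,w)\geq|w|\log q_{\min}$. For $\alpha>1$, formula $(*)$ gives
$$\sum_{c'}e^{-\alpha\sqrt n\,d_{g_0}(c,c')}\leq\sum_{w\in W}q_{\min}^{(1-\alpha)|w|}.$$
This is finite when $(\alpha-1)\log q_{\min}>h_W$. \qed

\vspace{0.1 in}
This proves the first assertion of the theorem. The extra entropy of $g_0$ comes from geodesics which branch at faces of codimension two. It can be removed at a small cost in volume.

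\begin{prop}\label{thick}
Suppose that all the $q_s(c)$ are equal to $q$, and let $L=\log q$. Then
$$h_{\min}(X)\leq\frac{\sqrt n}2(pN)^{1/n}\,(L+CL^{-1/12}),$$
where $C$ depends only on $(W,S)$.
\end{prop}

\noindent{\it Proof.} Below, $C$ denotes various constants depending only on $(W,S)$. By Proposition~\ref{upper} we may assume that $n\geq2$ and that $L$ is large. Put
$$r=L^{-2/5},\qquad k=L^{1/11},\qquad\eta=L^{-1/12}.$$
Give $\Sigma$ unit weights, and let $\Sigma'$ be its $(n-2)$-skeleton. By (P), $\Sigma-\Sigma'$ is a flat manifold. Let $\rho:\Sigma\to[1,1+r]$ be a continuous function of the $d_2$-distance to $\Sigma'$, equal to $1+r$ up to distance $3r$, and to $1$ beyond distance $4r$. Multiplying lengths by $\rho$ gives a $W$-invariant metric $d_\rho$. Use this metric on every chamber of $\X$, and call the result $g$. Then
$$\vol(X,g)\leq(1+Cr^3)\,pN/2^n .$$
Since $Lr^3\leq\eta$, it suffices to prove that $h_\vol(g)\leq\sqrt n\,(L+\eta)$. The retraction onto an apartment centered at a chamber does not increase distances, and $q^{|w|}$ chambers lie over $K_w$. So we must show that
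\begin{equation}\label{series}
\sum_{w\in W}\exp\Big(L|w|-\sqrt n\,(L+\eta)\,d_\rho(1,w)\Big)<\infty .
\end{equation}

Call a pair $(Q,Q')$ of $n$-cubes \emph{straight} if some $d_2$-geodesic of length at most $k$ goes from $Q$ to $Q'$ and stays at distance at least $r$ from $\Sigma'$. Parametrize such geodesics by $[0,1]$. Suppose that two of them start in $Q$, with initial points within $r/4$ and initial velocities within $r/4$ of each other. Developing the flat $r$-neighborhood of the first, we see that their endpoints are within $r/2$. Hence for each $Q$ there are at most $C(k/r)^{2n}$ straight pairs $(Q,Q')$.

Let $\sigma$ be a path of $\rho$-length $k$ from $x\in Q$ to $x'\in Q'$, and let $l=d_2(x,x')$. Its \emph{excess} $\sqrt n\,k-d_1(x,x')$ is at least $k-l\geq0$. We claim that $k-l\geq r^2/k$ if $(Q,Q')$ is not straight.

Suppose that $k-l<r^2/k$. Given the point $z$ of parameter $t$ on $[x,x']$, choose $y\in\sigma$ with $d_2(x,y)=tl'$ and $d_2(y,x')=(1-t)l'$ for some $l'\leq k$. The CAT(0) inequality gives
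$$d_2(y,z)^2\leq t(1-t)(l'^2-l^2)\leq r^2/2 .$$
As the pair is not straight, $[x,x']$ comes within $r$ of $\Sigma'$, and so $\sigma$ comes within $2r$ of $\Sigma'$. Then $\sigma$ contains an arc of $d_2$-length $r$ on which $\rho=1+r$. Hence $k\geq l+r^2$, a contradiction.

Now cut a $d_\rho$-geodesic from $1$ to $w$ into $j$ pieces of length $k$, with excesses $\epsilon_1,\dots,\epsilon_j$, followed by a shorter piece. Record $n$-cubes $Q_0,\dots,Q_j$ containing the endpoints of the $j$ pieces, with $Q_0$ fixed. The number of $w$ with a given record is bounded in terms of $k$. Since $|w|\leq\sqrt n\,(j+1)k-\sum\epsilon_i$, the term of $w$ in (\ref{series}) is at most
$$e^{L\sqrt n\,k}\prod_{i=1}^je^{-\eta k-L\epsilon_i}.$$
At most $e^{Ck}$ cubes lie within distance $k$ of a given one. So (\ref{series}) is dominated by a geometric series of ratio
$$e^{-\eta k}\Big(C(k/r)^{2n}+e^{Ck-Lr^2/k}\Big).$$
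Here $\eta k=L^{1/132}$, $k=L^{5/55}$ and $Lr^2/k=L^{6/55}$. The ratio is thus less than one for large $L$. \qed

\vspace{0.1 in}
In the case of constant thickness $V=pN(\frac12\log q)^n$, so the proof of the theorem of the introduction is complete.

\begin{cor}
Let $X$ be a compact quotient of Bourdon's building of thickness $q+1$, whose chambers are regular right-angled hyperbolic $p$-gons, $p\geq5$. Then
$$h_{\min}(X)=\sqrt{pN/2}\;(\log q+o(1))\quad\text{as }q\to\infty,$$
uniformly in the lattice. For large $q$, the normalized entropy of the hyperbolic metric exceeds $h_{\min}(X)$ by a factor bounded away from one.
\end{cor}

\noindent{\it Proof.} The formula is the case $n=2$ of the theorem. The polygon has area $(p-4)\pi/2$. The distance $b$ between the midpoints of adjacent sides satisfies $\cosh b=2\cos^2(\pi/p)$. The billiard path through the midpoints unfolds to a geodesic which crosses a wall at intervals of length $b$. So the hyperbolic metric has entropy at least $(\log q)/b$, and it remains to see that $(p-4)\pi>pb^2$. For $p=5,6,7,8$, the quotient $(p-4)\pi/(pb^2)$ exceeds $1.06$, $1.13$, $1.18$ and $1.23$ respectively. For $p\geq9$ we have $\cosh b<2$, hence $b^2<1.74<5\pi/9$. \qed

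\paragraph{5. Fillings for cube complexes}
Theorem~\ref{map} also applies to cube complexes which do not come from buildings. The \emph{boundary} of a finite union of $n$-cells is the union of the $(n-1)$-cells which lie in an odd number of them.

\begin{theo}\label{filling}
Let $\Omega$ be a finite union of $n$-cubes in a weighted cube complex $\Sigma$ of dimension $n$. Let $Y$ be a finite connected piecewise Riemannian complex of pure dimension $n$, whose boundary is identified with $\partial\Omega$ by a piecewise linear homeomorphism. If $d_Y(x,x')\geq d_2(x,x')$ for all $x,x'\in\partial\Omega$, then $\vol(Y)\geq\vol(\Omega)$.
\end{theo}

\noindent{\it Proof.} Subdivide $\Sigma$ into small boxes, which does not change $d_1$, $d_2$ or $d_\infty$. Let $A$ be the set of vertices in $\partial\Omega$. Since $\sqrt n\,d_Y\geq d_1$ on $A$, Theorem~\ref{map} applies to $(Y,\sqrt n\,d_Y)$ with $T=0$. It gives a map $F:Y\to\Sigma$ which fixes $A$ and does not increase the volume of the original metric. Its Lipschitz constant does not depend on the subdivision.

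Given $\epsilon>0$, a fine enough subdivision therefore keeps the geodesic homotopy from $F|_{\partial\Omega}$ to the inclusion within distance $\epsilon$ of $\partial\Omega$. The sum of $F(Y)$, of this homotopy and of $\Omega$ is a cycle modulo $2$ in the contractible space $\Sigma$. Its class in $H_n(\Sigma,\Sigma-\{x\};\Z/2)$ thus vanishes for every $x$. It follows that $F(Y)$ contains almost every point of $\Omega$ at distance more than $\epsilon$ from $\partial\Omega$. Now let $\epsilon\to0$. \qed

\begin{cor}
Let $M=G\backslash\Sigma$ be a compact quotient of a weighted cube complex by a free action. Suppose that $\Sigma$ is a union of $n$-cubes, and that each $(n-1)$-cube lies in an even number of them. If $g$ is a piecewise Riemannian metric on $M$ such that $d_2-d_g$ is bounded above on $\Sigma\times\Sigma$, then $\vol(M,g)\geq\vol(M,d_2)$.
\end{cor}

\noindent{\it Proof.} Apply Theorem~\ref{map} to $(\Sigma,\sqrt n\,d_g)$, with $A=V\Sigma$. By naturality $F$ is $G$-equivariant. It descends to a map $(M,g)\to(M,d_2)$ which does not increase volume and is homotopic to the identity. This map preserves the class of the sum of the $n$-cubes in $H_n(M;\Z/2)$, so it is onto. \qed

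\vspace{0.1 in}
\noindent{\it Remark.} When $G$ is a nonelementary hyperbolic group, it is well known that the bound on $d_2-d_g$ is equivalent to the inequality between the two marked length spectra. The corollary is then a cubical analog, in every dimension, of the theorem of C.~Croke and N.~Dairbekov \cite{CD} for negatively curved surfaces.

\end{document}
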